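\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Od}{O_\partial}
\newcommand{\De}{\mathcal{D}_\eps}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}

\title{Helmholtz's problem in a corner with a thin layer:\\
an elementary proof of the expansion at any order}
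\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Baudet proved that the solution of the Helmholtz equation with absorption, in a sector of
angle $\Theta$ coated on one side by a layer of thickness $\eps$, can be expanded at any
order in powers of $\eps$, $\eps^{\pi/\Theta}$ and $\ln\eps$. We give a short proof of this
theorem, under the same hypotheses and with a recursive construction of the terms. We read
the singular coefficients of the far fields and of the corner fields on the same circle of
the physical domain. The matching conditions then say that these coefficients are equal, and
a minimal counterexample argument shows that this is enough. The proof needs no explicit
basis of singular functions, no series of operators and no Mellin transform.

\medskip
\noindent\textbf{Keywords:} Helmholtz equation, thin layer, corner singularities, matched
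asymptotic expansions.

\section*{Introduction}

A thin coating is expensive to mesh, so one tries to describe its effect on a wave by an
expansion with respect to its thickness $\eps$. On a smooth obstacle, the expansion contains
only integer powers of $\eps$ and its terms are found one after the other \cite{BL}. At a
corner this procedure breaks down, because each term is more singular than the previous one.
A survey of both situations is given in \cite{AV}.

For Poisson's equation, complete expansions in the presence of corners were obtained in
\cite{CCDV} for a homogeneous layer and in \cite{DSS} for a periodic one. For the Helmholtz
equation, thin slots are treated in \cite{JT} and the edge of a microstrip antenna in
\cite{BMT}. These works use either multiscale expansions \cite{MNP} or matched expansions
\cite{Ilin}; the two methods are compared in \cite{TVD}.

The expansion at any order and for any angle in a coated sector is due to Baudet \cite{B24}.
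His thesis \cite{B26} takes it up and adds numerical experiments and effective models. The
proof in \cite{B24} builds explicit spaces of singular functions, right inverses of the model
operators on these spaces, and formal series of these inverses. It derives from them two
families of matching coefficients, and proves by a block triangular argument that the
resulting relations imply the matching. The behavior of the fields in the matching zone comes
from Kondrat'ev's theory \cite{Kon}.

We also use matched expansions, but three changes make this apparatus unnecessary.
\begin{enumerate}
\item The coefficient $\sigma_d$ of a field on $r^d\sin(d\theta)$ depends on the unit of
length as soon as logarithms are present. In \cite{B24} each field is measured in its own
unit, and a remark in Section~2.5 there explains that the simple rule
$\sigma_d(u_p)=\sigma_d(S_{p+d})$ between far and corner fields then fails. We allow
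$\sigma_d$ to depend on $\ln\eps$ and use one unit for both. The simple rule becomes exact.
\item The terms of the far fields and those of the corner fields form two arrays that obey
the same five-term recurrence. To prove that the arrays coincide, we look at a first entry
where they differ. The recurrence never has to be solved.
\item The behavior of both kinds of fields follows from a single lemma on sine series.
\end{enumerate}
Besides basic facts on Sobolev spaces, we use without proof only the Lax--Milgram theorem
and the local regularity estimate \eqref{eq:elliptic} for the Laplacian.

Several ingredients are borrowed. From \cite{B24} we keep the coordinates that merge the
sector and the layer, the idea of matching only the coefficients on $r^d\sin(d\theta)$, the
lifting of singular parts before applying Lax--Milgram, the corner profiles, the generating
function of Section~\ref{sec:sector} and the gluing at distance $\sqrt\eps$. Arranging the
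terms in a double array is a device of Il'in \cite{Ilin}; see \cite{Gri} for a geometric
version. Fields that depend polynomially on $\ln\eps$ are used in \cite{MNP,CCDV}.
Lemma~\ref{lem:remainder} is an elementary case of Kondrat'ev's theory, proved by the
classical separation of variables.

Section~\ref{sec:setting} states the theorem and the equations of the fields.
Section~\ref{sec:matching} treats the matching. The fields are built in
Section~\ref{sec:construction}, and Section~\ref{sec:error} estimates the error and concludes
the proof. The lemma on sine series is in the appendix.

\tableofcontents

\section{The problem and the method}\label{sec:setting}

\subsection{Statement of the problem and of the main result}

Let $\Theta\in(0,2\pi)$ and let $\Omega$ be the sector $\{r>0,\ 0<\theta<\Theta\}$ in polar
coordinates. Its sides are $\Gamma=\{\theta=0\}$ and $\Sigma=\{\theta=\Theta\}$. The
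reference layer is $\Lambda=(0,\infty)\times(-1,0)$. Let $\Omega_1\subset\R^2$ be any open
set equal to $\Omega\cup\Gamma\cup\Lambda$ outside a disc $B(0,R_c)$. Let
$\mu,\rho\in L^\infty(\Omega_1)$ be bounded below by a positive constant. Outside that disc,
we assume that $(\mu,\rho)$ has a constant value $(\mu_0,\rho_0)$ in $\Omega$ and a constant
value $(\mu_1,\rho_1)$ in $\Lambda$. For $\omega\in\C\setminus\R$ and $\eps>0$ we set
\[
\Omega_\eps=\eps\Omega_1,\qquad \mu_\eps=\mu(\cdot/\eps),\qquad \rho_\eps=\rho(\cdot/\eps),
\qquad \De v=\dv(\mu_\eps\nabla v)+\omega^2\rho_\eps v .
\]
Every $v\in H^1_0(\Omega_\eps)$ satisfies
$\operatorname{Im}\langle\De v,\bar\omega\bar v\rangle
=\operatorname{Im}\omega\int(\mu_\eps|\nabla v|^2+|\omega|^2\rho_\eps|v|^2)$.
By Lax--Milgram, $\De$ is an isomorphism from $H^1_0(\Omega_\eps)$ onto
$H^{-1}(\Omega_\eps)$, and there is $C$ independent of $\eps$ such that
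\begin{equation}\label{eq:stability}
\|v\|_{H^1(\Omega_\eps)}\le C\|\De v\|_{H^{-1}(\Omega_\eps)} .
\end{equation}

Let $f\in H^{-1}(\Omega)$ with $\operatorname{dist}(\operatorname{supp}f,\Gamma)>0$. The sets
$\Omega_\eps$ and $\Omega$ differ only within a distance $O(\eps)$ of $\Gamma$, so
$f\in H^{-1}(\Omega_\eps)$ for small $\eps$. We study the solution
$u_\eps\in H^1_0(\Omega_\eps)$ of $\De u_\eps=f$.

\medskip
\noindent\textbf{Notations:} $\N=\{0,1,\dots\}$, a star removes $0$ from a set, and
\[
\lambda=\pi/\Theta,\qquad \PP=\N+\lambda\N,\qquad k_i^2=\omega^2\rho_i/\mu_i,\qquad
\nu=\mu_0/\mu_1 .
\]
The set $\PP$ is stable under addition, and its bounded subsets are finite.

\begin{theorem}[{Baudet \cite[Theorem 1.1]{B24}}]\label{thm:main}
There are integers $n_p$ and functions $u_{p,\ell}\in H^1_{\mathrm{loc}}(\Omega)$, for
$p\in\PP$ and $0\le\ell\le n_p$, built recursively with respect to $p$ as described in
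Theorem~\ref{thm:recursion}, such that for all $P\ge0$ and $\delta>0$
\[
\bigg\|u_\eps-\sum_{p\in\PP\cap[0,P]}\ \sum_{\ell=0}^{n_p}\eps^p\ln^\ell\!\eps\;u_{p,\ell}
\bigg\|_{H^1(\Omega\setminus B(0,\delta))}=o(\eps^P)\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\subsection{Far fields and corner fields}

We extend the polar coordinates to the layer by putting $(r,\theta)=(x,y)$ in $\Lambda$. The
disjoint union $\Pi=\Omega\sqcup\Gamma\sqcup\Lambda$ is thus described by $r>0$ and
$-1<\theta<\Theta$. Fix $R>R_c$ large enough that no overlap between the closed sector and
the closed layer occurs for $r\ge R$, except along $\Gamma$. Then $\Omega_1$ consists of
$\Pi\cap\{r>R\}$ and of a bounded set, on which we put $r=R$. If $z\in\Omega_1$ has
coordinates $(r,\theta)$, we give $\eps z\in\Omega_\eps$ the coordinates $(\eps r,\theta)$.
In the physical layer this means $r=x$ and $\theta=y/\eps$. We write $D=r\partial_r$. The
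trace $\partial_yw|_\Gamma=r^{-1}\partial_\theta w|_{\theta=0^+}$ is always taken from
$\Omega$.

We look for \emph{far fields} $u_p$ on $\Pi$ and \emph{corner fields} $S_q$ on $\Omega_1$ such
that
\[
u_\eps\approx\sum_{p\in\PP}\eps^pu_p(r,\theta)\quad\text{for }r>\sqrt\eps,\qquad\qquad
u_\eps\approx\sum_{q\in\PP}\eps^qS_q(\cdot/\eps)\quad\text{for }r<2\sqrt\eps .
\]
We put $u_p=0$ and $S_p=0$ for $p\in\R\setminus\PP$.

\medskip
\noindent\textbf{Convention:} The fields, the data of their equations and their scalar
coefficients are polynomials in an indeterminate $\tau$, which is replaced by $\ln\eps$ in
Section~\ref{sec:error}. Function spaces, estimates and solutions of $\tau$-independent linear
problems are understood coefficient by coefficient.

\medskip
The fields vanish on the boundary and have no jump across $\Gamma$. Identifying the powers of
$\eps$ in $\De u_\eps=f$ leads us to require
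\begin{equation}\label{eq:far}
\left\{\begin{aligned}
\mu_0(\Delta+k_0^2)u_p&=\delta_{p,0}\,f&&\text{in }\Omega,\\
\partial_\theta^2u_p&=-(\partial_x^2+k_1^2)u_{p-2}&&\text{in }\Lambda,\\
\partial_\theta u_p|_{\theta=0^-}&=\nu\,\partial_yu_{p-1}|_\Gamma&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{eq:corner}
\dv(\mu\nabla S_q)=-\omega^2\rho\,S_{q-2}\qquad\text{in }\Omega_1 .
\end{equation}

These two systems have a common form. We define five operators, whose three components live
in the sector, in the layer and on $\Gamma$:
\begin{gather*}
Lw=L_{00}w=\big(D^2w+\partial_\theta^2w,\ \partial_\theta^2w,\
\partial_\theta w|_{\theta=0^-}\big),\qquad
L_{10}w=\big(0,\ 0,\ -\nu r^{-1}\partial_\theta w|_{\theta=0^+}\big),\\
L_{20}w=(0,\ \partial_r^2w,\ 0),\qquad L_{02}w=(k_0^2r^2w,\ 0,\ 0),\qquad
L_{22}w=(0,\ k_1^2w,\ 0).
\end{gather*}
The indices are chosen so that $L_{ij}$ is homogeneous of degree $j-i$ in $r$. With sums over
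these five pairs $(i,j)$, equations \eqref{eq:far} and \eqref{eq:corner} give
\begin{equation}\label{eq:both}
\sum L_{ij}u_{p-i}=0\quad\text{near }r=0,\qquad\qquad
\sum L_{ij}S_{q-j}=0\quad\text{near }r=\infty .
\end{equation}
The operators that act on $u_p$ and on $S_q$ themselves are
\[
M_0=L+L_{02}\qquad\text{and}\qquad M_\infty=L+L_{10}+L_{20}.
\]

\section{The matching conditions}\label{sec:matching}

We treat the two ends $a\in\{0,\infty\}$ of the $r$-axis together. The sign $\pm$ means $+$
if $a=0$ and $-$ if $a=\infty$, so that $r^{\pm1}\to0$ as $r\to a$.

\subsection{Terms and expansions}

Let $r$ range over a neighborhood of $a$ in $(0,\infty)$. A \emph{regular field} is a
continuous function $w(r,\theta)$ that is $C^\infty$ for $\theta\in[-1,0]$ and for
$\theta\in[0,\Theta]$, and vanishes at $\theta=-1$ and $\theta=\Theta$. A \emph{source} is a
triple $g=(g_+,g_-,g_0)$ of $C^\infty$ functions, defined for $\theta\in[0,\Theta]$, for
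$\theta\in[-1,0]$ and on $\Gamma$ respectively.

\begin{definition}
Let $w$ be a regular field, a source, or a component of a source.
\begin{itemize}
\item We write $w=\Od(r^\beta)$ if, for all $j,k\in\N$, $D^j\partial_\theta^kw=O(r^\beta)$ as
$r\to a$, uniformly in $\theta$ on each side of $\Gamma$.
\item $w$ is a \emph{term of degree} $d\in\R$ if $w=r^dW(\ln r,\theta)$, where $W(t,\theta)$
is a polynomial in $t$ whose coefficients are functions of $\theta$.
\item $w$ \emph{has an expansion at} $a$ if, for every $\beta\in\R$, it is a finite sum of
terms plus $\Od(r^\beta)$.
\end{itemize}
\end{definition}

To prove that $w=\Od(r^\beta)$ it suffices to consider even $k$, since
$\|\varphi'\|_\infty\le C(\|\varphi\|_\infty+\|\varphi''\|_\infty)$ on an interval.

A nonzero term of degree $d$ is not $O(r^\beta)$ when $\pm\beta>\pm d$. Hence the term of
degree $d$ of an expansion is unique; we call it $w^{[d]}$. In particular the terms of a
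regular field are regular fields. For every $\beta$,
\begin{equation}\label{eq:truncation}
w=\sum_{\pm d\le\pm\beta}w^{[d]}+\Od(r^\beta),\qquad
\text{with finitely many nonzero terms in the sum.}
\end{equation}
The operator $L_{ij}$ adds $j-i$ to the degree of a term and to the exponent of a remainder.
Thus $M_0-L$ raises degrees by at least $1$, and $M_\infty-L$ lowers them by at least $1$.

\subsection{Behavior of the solutions with respect to $r$}

For $d\in\lambda\Z^*$, let $\phi_d$ be equal to $r^d\sin(d\theta)$ in the sector and to $0$
in the layer.

\begin{lemma}\label{lem:terms}
Let $d\in\R$. Every source that is a term of degree $d$ equals $Lw$, for a regular field $w$
that is a term of degree $d$. This $w$ is unique if $d\notin\lambda\Z^*$. If
$d\in\lambda\Z^*$, it is determined up to an arbitrary multiple of $\phi_d$.
\end{lemma}

\begin{proof}
Write $w=r^dW(\ln r,\theta)$, and let $G_+,G_-,G_0$ be the polynomials of the source. The
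operator $D$ acts on $W$ as $A=d+\partial_t$. For an entire function $m$, the series
$m(A)=\sum_km^{(k)}(d)\,\partial_t^k/k!$ is a finite sum on each polynomial.

In the layer, the equations $\partial_\theta^2W=G_-$, $\partial_\theta W(\cdot,0^-)=G_0$ and
$W(\cdot,-1)=0$ have exactly one solution. This fixes $W(\cdot,0)$. In the sector,
$\partial_\theta^2W+A^2W=G_+$ is a linear differential equation in $\theta$, with values in a
finite-dimensional space of polynomials. Let $W_*$ be its solution with zero Cauchy data at
$\Theta$. The solutions that vanish at $\Theta$ are
\[
W=W_*+\frac{\sin((\Theta-\theta)A)}{A}\,Q,\qquad Q\text{ any polynomial in }t .
\]
Prescribing $W(\cdot,0)$ amounts to prescribing $m(A)Q$, where $m(z)=\sin(\Theta z)/z$. The
zeros of $m$ are the points of $\lambda\Z^*$, and they are simple. If $d\notin\lambda\Z^*$,
then $m(A)$ is invertible on polynomials. Otherwise it is $\partial_t$ followed by an
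invertible operator, so it is onto and its kernel consists of the constants. Constant
polynomials $Q$ give the multiples of $\phi_d$.
\end{proof}

The next statement is proved in Appendix~\ref{app}, using only Lemma~\ref{lem:terms} and sine
series.

\begin{proposition}\label{prop:expansion}
Let $w$ be a regular field near $a$ with $w=\Od(1)$. If $M_aw$ has an expansion at $a$, then
so does $w$.
\end{proposition}

\subsection{Reduction to an equality of coefficients}

For a term $w=r^dW(\ln r,\theta)$ we set $\T w=r^dW(\ln r-\tau,\theta)$. The map $\T$ is
bijective, commutes with every $L_{ij}$ and fixes every $\phi_d$. It expresses the change of
scale:
\begin{equation}\label{eq:scaling}
w(r/\eps,\theta)=\eps^{-d}\,\T w(r,\theta)\qquad\text{when }\tau=\ln\eps .
\end{equation}

\begin{definition}\label{def:sigma}
Let $d\in\lambda\Z^*$. For a regular field $w$ with an expansion at $0$, respectively at
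$\infty$, we set
\[
\sigma^0_d(w)=\frac2\Theta\int_0^\Theta w^{[d]}(1,\theta)\sin(d\theta)\,\mathrm d\theta,
\qquad
\sigma^\infty_d(w)=\frac2\Theta\int_0^\Theta(\T w^{[d]})(1,\theta)\sin(d\theta)\,
\mathrm d\theta .
\]
\end{definition}

By \eqref{eq:scaling}, both coefficients are read on the circle of physical radius $1$. They
are $\C[\tau]$-linear in $w$, and $\sigma^a_d(\phi_{d'})=\delta_{d,d'}$.

\begin{theorem}[matching]\label{thm:matching}
Let $(u_p)_{p\in\R}$ and $(S_q)_{q\in\R}$ be regular fields with expansions at $0$ and at
$\infty$ respectively. Assume that they vanish for indices outside $\PP$, that they satisfy
\eqref{eq:both}, and that
\begin{equation}\label{eq:rule}
\sigma^0_d(u_p)=\sigma^\infty_d(S_{p+d})\qquad\text{for all }p\in\R,\ d\in\lambda\Z^* .
\end{equation}
Then $u_p^{[q-p]}=\T S_q^{[q-p]}$ for all $p,q\in\R$. Moreover $u_p=\Od(r^{-p-1})$ at $0$ and
$S_q=\Od(r^{q+1})$ at $\infty$.
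\end{theorem}

\begin{proof}
Let $E_{p,q}=u_p^{[q-p]}-\T S_q^{[q-p]}$. Take the terms of degree $q-p$ in the two equations
\eqref{eq:both}, apply $\T$ to the second, and subtract. This gives
\[
\sum L_{ij}E_{p-i,\,q-j}=0\qquad\text{for all }p,q\in\R .
\]
Suppose that $E_{p_0,q_0}\ne0$. The quadrant $\{p\le p_0,\ q\le q_0\}$ involves finitely many
nonzero fields, and by \eqref{eq:truncation} finitely many nonzero terms of each. So it
contains a pair with $E_{p,q}\neq0$ and $p+q$ minimal. For this pair the recurrence reduces
to $LE_{p,q}=0$. By Lemma~\ref{lem:terms}, $d=q-p$ lies in $\lambda\Z^*$ and
$E_{p,q}=c\,\phi_d$. But then $c=\sigma^0_d(u_p)-\sigma^\infty_d(S_q)=0$, a contradiction.

Since the fields vanish for negative indices, it follows that $u_p^{[d]}=0$ for $d<-p$ and
$S_q^{[d]}=0$ for $d>q$. The two bounds now follow from \eqref{eq:truncation}.
\end{proof}

\section{Construction of the expansion}\label{sec:construction}

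We call $d\in\lambda\Z^*$ \emph{singular at} $a$ if $\phi_d$ is unbounded there, that is, if
$\pm d<0$. We show that in each of the two model problems the singular coefficients can be
prescribed freely and determine the solution. The following lemma reduces both problems to
variational ones.

\begin{lemma}\label{lem:lift}
Let $a\in\{0,\infty\}$.
\begin{enumerate}
\item[(i)] Let $w$ be a regular field with an expansion at $a$. If $M_aw=0$ and
$\sigma^a_d(w)=0$ for all singular $d$, then $w=\Od(r^{\pm\lambda})$.
\item[(ii)] Let $g$ be a source with an expansion at $a$, and let $(c_d)$ be a finitely
supported family indexed by the singular $d$. There is a regular field $w$, which is a finite
sum of terms, such that $M_aw-g=\Od(r^{\pm2})$ and $\sigma^a_d(w)=c_d$ for all singular $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $a=0$. For $a=\infty$, reverse the order of the degrees.

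(i) If all the terms of $w$ vanish, use \eqref{eq:truncation}. Otherwise let $d$ be the lowest
degree present. The term of degree $d$ of $M_0w$ is $Lw^{[d]}$. By Lemma~\ref{lem:terms},
$d\in\lambda\Z^*$ and $w^{[d]}=\sigma^0_d(w)\phi_d$. So $d$ is not singular, that is
$d\ge\lambda$, and \eqref{eq:truncation} gives $w=\Od(r^d)$.

(ii) Start from $w=\sum c_d\phi_d$. Suppose that all the terms of $M_0w-g$ have degree at
least $\beta$. For each of its finitely many terms of degree $d<\beta+1$,
Lemma~\ref{lem:terms} gives a term $w_d$ with $Lw_d=-(M_0w-g)^{[d]}$, and with
$\sigma^0_d(w_d)=0$ if $d\in\lambda\Z^*$. Adding these $w_d$ to $w$ leaves the coefficients
$\sigma_d^0(w)$ unchanged, and all the terms of $M_0w-g$ now have degree at least $\beta+1$.
After finitely many steps they all have degree greater than $2$.
\end{proof}

We will use the standard local estimate for the Laplacian \cite[Chapter~4]{McL}. Let $B$ be a
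disc or a half-disc, and $B'$ a concentric one of smaller radius inside it. Let
$v\in H^1(B)$, and let $\gamma$ be its trace on the flat side, if there is one. For $m\in\N$
and $\kappa$ in a bounded subset of $\C$,
\begin{equation}\label{eq:elliptic}
\|v\|_{H^{m+2}(B')}\le C\big(\|v\|_{H^1(B)}+\|(\Delta+\kappa)v\|_{H^m(B)}
+\|\gamma\|_{H^{m+2}}\big),
\end{equation}
the left side being finite whenever the right side is.

\subsection{The model problem for the far fields}

A smooth function on $\Gamma$ or on $(0,\infty)\times[-1,0]$ is \emph{admissible} if it has
an expansion at $0$ and if its derivatives of all orders $\ge0$ are square integrable on
$\{x>1\}$. This property is preserved by $\partial_x$ and by integration in $\theta$. Let
$\mathcal F$ be the space of functions on $\Pi$ that are $H^1$ on $\{r>\delta\}$ for every
$\delta>0$, vanish at $\theta=-1$ and $\theta=\Theta$, and near $0$ are regular fields with
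an expansion. Here $H^1$ refers to the Euclidean metrics of $\Omega$ and $\Lambda$.

\begin{proposition}\label{prop:far}
Let $F\in H^{-1}(\Omega)$ be supported at a positive distance from $\Gamma$. Let $g_-$ and
$g_0$ be admissible, and let $(c_d)_{d\in-\lambda\N^*}$ be finitely supported. There is a
unique $u\in\mathcal F$ such that
\[
(\Delta+k_0^2)u=F\ \text{ in }\Omega,\qquad \partial_\theta^2u=g_-\ \text{ in }\Lambda,\qquad
\partial_\theta u|_{\theta=0^-}=g_0,\qquad \sigma^0_d(u)=c_d\ \ (d\in-\lambda\N^*).
\]
It is smooth up to $\Gamma$ from both sides, and $u|_\Lambda$ and $\partial_yu|_\Gamma$ are
admissible.
\end{proposition}

\begin{proof}
As for \eqref{eq:stability}, $\Delta+k_0^2$ is an isomorphism from $H^1_0(\Omega)$ onto
$H^{-1}(\Omega)$.

\emph{Uniqueness.} A solution with zero data vanishes in $\Lambda$, and is $\Od(r^\lambda)$
by Lemma~\ref{lem:lift}(i). So it lies in $H^1_0(\Omega)$, and it is zero.

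\emph{Existence.} Near $0$ the equations read $M_0u=g$, with $g=(0,g_-,g_0)$. Take $w$ from
Lemma~\ref{lem:lift}(ii), and a smooth cutoff $\zeta(r)$ equal to $1$ near $0$ and to $0$ for
$r>1/2$. We seek $u=\zeta w+v$. In $\Lambda$, two integrations in $\theta$ give $v$, which is
admissible and $\Od(r^2)$. Its trace on $\Gamma$, extended by zero to $\Sigma$, belongs to
$H^1(\partial\Omega)$, so it is the trace of a function of $H^1(\Omega)$. The function
$(\Delta+k_0^2)(\zeta w)$ is $\Od(1)$ at $0$ and has bounded support. Hence there is
$v\in H^1(\Omega)$ with this trace such that
\[
(\Delta+k_0^2)v=F-(\Delta+k_0^2)(\zeta w).
\]

\emph{Behavior at $0$.} Since $v$ vanishes on $\Sigma$, Poincar\'e's inequality on arcs gives
$v/r\in L^2(\Omega)$. So the dilates $v(s\,\cdot)$ are bounded in
$H^1(\Omega\cap\{1/2<r<3\})$ as $s\to0$. They solve Dirichlet problems for
$\Delta+s^2k_0^2$ whose data are bounded with all their derivatives. By \eqref{eq:elliptic}
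and the Sobolev embedding, all their derivatives are bounded on $\{1\le r\le2\}$. This means
that $v=\Od(1)$. Near $0$, $M_0v=g-M_0w$ has an expansion, so $v$ has one by
Proposition~\ref{prop:expansion}. Being bounded, $v$ has no term of negative degree. Thus
$u\in\mathcal F$ and $\sigma^0_d(u)=c_d$ for $d<0$.

\emph{Behavior along $\Gamma$.} The trace $u|_\Gamma$ is admissible, so $u|_\Omega$ is smooth
up to $\Gamma$ by \eqref{eq:elliptic}. Apply \eqref{eq:elliptic} on a row of equal small
half-discs along $\Gamma\cap\{x\ge1\}$, and add the squares. For some $c>0$ and all $m$, we
get $u\in H^m((1,\infty)\times(0,c))$. Hence $\partial_yu|_\Gamma$ is admissible.
\end{proof}

\subsection{The model problem for the corner fields}

Let $\mathcal C$ be the space of functions $S$ on $\Omega_1$ such that
$\psi S\in H^1_0(\Omega_1)$ for all $\psi\in C_c^\infty(\R^2)$, and which near $\infty$ are
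regular fields with an expansion. We will use the inequality
\begin{equation}\label{eq:hardy}
\|\varphi/r\|_{L^2(\Omega_1)}+\|\varphi\|_{L^2(\Gamma\cap\{r>R\})}
\le C\|\nabla\varphi\|_{L^2(\Omega_1)},\qquad\varphi\in C_c^\infty(\Omega_1).
\end{equation}
To prove it, extend $\varphi$ by zero. It vanishes at a point of each circle
$\partial B(0,s)$ with $s>R$, so Poincar\'e's inequality on these circles bounds the first
norm outside $B(0,R)$. Inside, use
$\|\varphi\|_{L^2(B(0,2R))}\le C(\|\nabla\varphi\|_{L^2}
+\|\varphi\|_{L^2(B(0,2R)\setminus B(0,R))})$.
The second norm is bounded by integrating $\partial_y\varphi$ across the layer.

\begin{proposition}\label{prop:corner}
Let $F\in\mathcal C$ and let $(c_d)_{d\in\lambda\N^*}$ be finitely supported. There is a
unique $S\in\mathcal C$ such that
\[
\dv(\mu\nabla S)=-\omega^2\rho F\ \text{ in }\Omega_1,\qquad
\sigma^\infty_d(S)=c_d\ \ (d\in\lambda\N^*).
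\]
\end{proposition}

\begin{proof}
\emph{Uniqueness.} A solution with zero data tends to $0$ at infinity by
Lemma~\ref{lem:lift}(i). Let $\psi\in C_c^\infty(\R^2)$ be real and equal to $1$ on $B(0,1)$,
and let $\psi_s=\psi(\cdot/s)$. Testing the equation with $\psi_s^2\bar S$ gives
\[
\int\mu\psi_s^2|\nabla S|^2\le4\int\mu|\nabla\psi_s|^2|S|^2
\le C\sup_{\Omega_1\setminus B(0,s)}|S|^2\longrightarrow0\qquad(s\to\infty).
\]
So the extension of $S$ by zero is constant on $\R^2$, and $S=0$.

\emph{Existence.} Near $\infty$ the equation reads $M_\infty S=g$, with
$g=-(L_{02}+L_{22})F$. Take $w$ from Lemma~\ref{lem:lift}(ii), so that
$(e_+,e_-,e_0):=g-M_\infty w=\Od(r^{-2})$. Take a smooth cutoff $\zeta(r)$ equal to $0$ for
$r<2R$ and to $1$ near $\infty$. Then $S=\zeta w+v$ solves the equation if
\[
\dv(\mu\nabla v)=-\omega^2\rho F-\dv(\mu\nabla(\zeta w))=:G+G_0\,\delta_\Gamma ,
\]
where $\delta_\Gamma$ is the length measure on $\Gamma$, and $G_0$ is supported in
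$\{r\ge2R\}$. Near $\infty$ we have $G=\mu_0r^{-2}e_+$ in the sector, $G=\mu_1e_-$ in the
layer, and $G_0=-\mu_1e_0$. So $rG$ and $G_0$ are square integrable. By \eqref{eq:hardy} and
Lax--Milgram, there is a solution $v$ in the completion of $C_c^\infty(\Omega_1)$ for the
norm $\|\nabla\cdot\|_{L^2}$.

\emph{Behavior at $\infty$.} We claim that $v=\Od(1)$. For large $s$, consider
$v_s=v(s\,\cdot)$ on the region $\{1/2<r<3\}$ of $\Omega_{1/s}$, whose layer has thickness
$1/s$. It is bounded in $H^1$ by \eqref{eq:hardy}. The data of its equation are
$G^s=s^2G(s\,\cdot)$ and $G^s_0=sG_0(s\,\cdot)$. They are bounded with all their
$x$-derivatives, and in the sector with all their derivatives.

For a small fixed $c>0$, the region contains the rectangle $K=(2/3,5/2)\times(-1/s,c)$, and
$v_s$ vanishes on its bottom side. Let $K'$ be obtained by moving the other three sides
slightly inwards. Test the equation with $\psi^2\bar v_s$, where $\psi$ is a cutoff
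independent of $s$, equal to $1$ on $K'$ and to $0$ near those three sides of $K$. Bounding
the trace on $\Gamma$ by integration across the layer, we obtain
\[
\|\nabla v_s\|_{L^2(K')}\le C\big(\|v_s\|_{L^2(K)}+\|G^s\|_{L^2(K)}
+\|G_0^s\|_{L^2(\Gamma\cap K)}\big),
\]
with $C$ independent of $s$. The coefficient of the equation depends only on $y$ in $K$, so
the same inequality applies to difference quotients in $x$. By induction on $j$, with nested
rectangles, each $\partial_x^jv_s$ is bounded in $H^1(K'')$, where
$K''=(3/4,9/4)\times(-1/s,c/2)$. Integration in $y$ from the bottom side and the Sobolev
embedding in $x$ then show that $\partial_x^jv_s$ is continuous, with
\[
\sup_{K''}|\partial_x^jv_s|\le C\big(\|\partial_y\partial_x^jv_s\|_{L^2(K'')}
+\|\partial_y\partial_x^{j+1}v_s\|_{L^2(K'')}\big)\le C_j .
\]
In particular all the derivatives of the trace of $v_s$ on $\Gamma$ are bounded, and
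\eqref{eq:elliptic} gives $v=\Od(1)$ in the sector. In the layer we have shown that
$D^jv=O(1)$ for all $j$. The equation $\partial_\theta^2v=e_--r^{-2}(D^2-D)v$ then gives
smoothness in $\theta$ and bounds the $\theta$-derivatives. This proves the claim.

By Proposition~\ref{prop:expansion}, $v$ has an expansion at $\infty$. Being bounded, it has
no term of positive degree. Thus $S\in\mathcal C$ and $\sigma^\infty_d(S)=c_d$ for $d>0$.
\end{proof}

\subsection{Definition of the fields}\label{sec:fields}

In the rest of Section~\ref{sec:construction}, $d$ and $d'$ range over $\lambda\N^*$ and $n$
over $\N$. Starting from $\cS_{d',-1}=0$, Proposition~\ref{prop:corner} defines the
\emph{corner profiles} $\cS_{d',n}\in\mathcal C$ by
\begin{equation}\label{eq:profiles}
\dv(\mu\nabla\cS_{d',n})=-\omega^2\rho\,\cS_{d',n-1},\qquad
\sigma^\infty_d(\cS_{d',n})=\delta_{d,d'}\,\delta_{n,0}\quad\text{for all }d .
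\end{equation}
We set $c_{d,d',n}=\sigma^\infty_{-d}(\cS_{d',n})\in\C[\tau]$. These polynomials depend
neither on $\eps$ nor on $f$.

We define the far fields by induction on $p\in\PP$. The field $u_p\in\mathcal F$ is the
solution of \eqref{eq:far} such that
\begin{equation}\label{eq:cornercondition}
\sigma^0_{-d}(u_p)=\sum_{d',n}c_{d,d',n}\;\sigma^0_{d'}(u_{p-d-d'-2n})\qquad\text{for all }d .
\end{equation}
The sum is finite, involves only earlier fields, and vanishes for $d>p$. The data of
\eqref{eq:far} on $\Lambda$ and $\Gamma$ are admissible by induction. So
Proposition~\ref{prop:far} applies at each step. Note that \eqref{eq:far} and
\eqref{eq:cornercondition} also hold for $p\notin\PP$, as both sides then vanish.

Finally, we define the corner fields by the finite sums
\[
S_q=\sum_{d',n}\sigma^0_{d'}(u_{q-d'-2n})\;\cS_{d',n},\qquad q\in\R .
\]
They belong to $\mathcal C$ and vanish for $q\notin\PP$. By \eqref{eq:profiles} they satisfy
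\eqref{eq:corner} and $\sigma^\infty_d(S_{p+d})=\sigma^0_d(u_p)$. By
\eqref{eq:cornercondition} they satisfy $\sigma^\infty_{-d}(S_{p-d})=\sigma^0_{-d}(u_p)$.
These two identities are \eqref{eq:rule}, so Theorem~\ref{thm:matching} applies to the fields
just built.

\subsection{A recursion on the sector alone}\label{sec:sector}

Write $u_p|_\Omega=\sum_{\ell=0}^{n_p}\tau^\ell u_{p,\ell}$, with $u_{p,\ell}=0$ for
$\ell>n_p$. Write also $c_{d,d',n}=\sum_\ell\tau^\ell c_{d,d',n,\ell}$ and
$\tan\xi=\sum_nb_n\xi^{2n+1}$.

\begin{theorem}[recursive construction]\label{thm:recursion}
Let $p\in\PP$ and $\ell\in\N$. Among the functions that have an expansion at $0$ and belong
to $H^1(\Omega\setminus B(0,\delta))$ for all $\delta>0$, $u_{p,\ell}$ is the only solution of
\[
\left\{\begin{aligned}
\mu_0\Delta u_{p,\ell}+\omega^2\rho_0u_{p,\ell}&=\delta_{p,0}\,\delta_{\ell,0}\,f
&&\text{in }\Omega,\\
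u_{p,\ell}&=0&&\text{on }\Sigma,\\
u_{p,\ell}&=\frac{\mu_0}{\mu_1}\sum_nb_n(\partial_x^2+k_1^2)^n\partial_yu_{p-1-2n,\ell}
&&\text{on }\Gamma,\\
\sigma^0_{-d}(u_{p,\ell})&=\sum_{d',n}\ \sum_{\ell'=0}^{\ell}c_{d,d',n,\ell-\ell'}\;
\sigma^0_{d'}(u_{p-d-d'-2n,\ell'})&&\text{for all }d\in\lambda\N^* .
\end{aligned}\right.
\]
The sums are finite and involve only fields of index smaller than $p$.
\end{theorem}

\begin{proof}
Define polynomials $\mathcal U_n$ by
$\frac{\sin(\xi(\theta+1))}{\xi\cos\xi}=\sum_n\xi^{2n}\,\mathcal U_n(\theta)$, and put
$\mathcal U_{-1}=0$. Then $\mathcal U_n''=-\mathcal U_{n-1}$, $\mathcal U_n(-1)=0$,
$\mathcal U_n'(0)=\delta_{n,0}$ and $\mathcal U_n(0)=b_n$. By induction on $p$, the last two
lines of \eqref{eq:far} give
\[
u_p(x,\theta)=\nu\sum_n\mathcal U_n(\theta)\,(\partial_x^2+k_1^2)^n
\partial_yu_{p-1-2n}|_\Gamma(x)\qquad\text{in }\Lambda .
\]
Taking $\theta=0$ gives the condition on $\Gamma$. Since $\sigma_d^0$ does not involve $\tau$,
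the last line of the system is the coefficient of $\tau^\ell$ in \eqref{eq:cornercondition}.
The difference of two solutions, extended by zero to $\Lambda$, vanishes by
Proposition~\ref{prop:far}.
\end{proof}

\begin{remark}
The first three equations are those of \cite[Section~3.4]{B24}. The fourth is a convolution in
$(p,\ell)$, as it is there. Its constants are different, because the singular coefficients are
normalized differently: here each constant is read from a single profile. The functions
$u_{p,\ell}$ are the same as in \cite{B24}, since an expansion in the scale
$\eps^p\ln^\ell\!\eps$ is unique.
\end{remark}

\begin{example}
Let $\Theta=\pi$. Solving $M_\infty\cS_{1,0}=0$ degree by degree shows that the expansion of
$\cS_{1,0}$ in the sector begins with
\[
r\sin\theta+\nu\Big(1-\frac\theta\pi\Big)
+\frac{\nu^2}{\pi^2r}\big((\theta-\pi)\cos\theta-\ln r\,\sin\theta\big)+c\,\phi_{-1},
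\qquad c\in\C .
\]
Hence $c_{1,1,0,1}=-\nu^2/\pi^2$. The first logarithmic term is
$\eps^2\ln\eps\;u_{2,1}$, with
$\sigma^0_{-1}(u_{2,1})=-(\nu/\pi)^2\sigma^0_1(u_{0,0})$.
\end{example}

\section{Estimate of the error}\label{sec:error}

We now put $\tau=\ln\eps$ and $\eta=\sqrt\eps$. Let $\chi_0\in C^\infty(\R)$ be equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\chi=\chi_0(r/\eta)$ on $\Omega_\eps$.
For a fixed real $N\ge0$ and small $\eps$, we set
\[
U=\sum_{p\le N}\eps^pu_p(r,\theta),\qquad V=\sum_{q\le N}\eps^qS_q(\cdot/\eps),\qquad
u_{\eps,N}=(1-\chi)U+\chi V\in H^1_0(\Omega_\eps).
\]
We write $X\lesssim Y$ if $X\le C|\ln\eps|^mY$, with $C$ and $m$ independent of $\eps$.

\begin{lemma}\label{lem:overlap}
On $\{\eta\le r\le2\eta\}$ we have $|U-V|+|D(U-V)|\lesssim\eta^N$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:matching} and \eqref{eq:scaling}, the following two finite sums are equal:
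\[
Z:=\sum_{p,q\le N}\eps^pu_p^{[q-p]}(r,\theta)
=\sum_{p,q\le N}\eps^qS_q^{[q-p]}(r/\eps,\theta).
\]
For $j\in\{0,1\}$, \eqref{eq:truncation} gives
\[
|D^j(U-Z)|\lesssim\sum_{p\in\PP\cap[0,N]}\eps^pr^{N-p},\qquad
|D^j(V-Z)|\lesssim\sum_{q\in\PP\cap[0,N]}\eps^q(\eps/r)^{N-q}.
\]
The result follows, since $\eps$, $r$ and $\eps/r$ are all at most $2\eta$.
\end{proof}

\begin{theorem}[global estimate]\label{thm:global}
For every $N\ge0$, $\|u_\eps-u_{\eps,N}\|_{H^1(\Omega_\eps)}=o(\eps^{N/2-3})$.
\end{theorem}

\begin{proof}
For small $\eps$ we have $\chi f=0$, and therefore
\[
\De(u_{\eps,N}-u_\eps)=(1-\chi)(\De U-f)+\chi\De V
+\Big[\dv\big(\mu_\eps(V-U)\nabla\chi\big)+\mu_\eps\nabla\chi\cdot\nabla(V-U)\Big].
\]
By \eqref{eq:stability}, it suffices to show that each of the three parts is
$\lesssim\eta^{N-5}$ in $H^{-1}(\Omega_\eps)$.

\emph{First part.} By \eqref{eq:far} the sums telescope, and on $\{r>\eps R\}$
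\[
\De U-f=\mathbf 1_{\{\theta<0\}}\,\mu_1\!\!\sum_{N-2<p\le N}\!\!\eps^p(\partial_x^2+k_1^2)u_p
\;+\;\mu_0\!\!\sum_{N-1<p\le N}\!\!\eps^p\,\partial_yu_p|_\Gamma\;\delta_\Gamma .
\]
We know that $u_p=\Od(r^{-p-1})$ at $0$, and that $u_p|_\Lambda$ and $\partial_yu_p|_\Gamma$
are admissible. So the $L^2$ norm of each summand, over the part $\{x>\eta\}$ of the layer or
of $\Gamma$, is $\lesssim\eps^p\eta^{-p-3}=\eta^{p-3}\le\eta^{N-5}$. This bounds the $H^{-1}$
norm, because integration across the layer gives
$\|\varphi\|_{L^2(\Gamma\cap\{x>\eta\})}\le\sqrt\eps\,\|\nabla\varphi\|_{L^2}$ for
$\varphi\in H^1_0(\Omega_\eps)$.

\emph{Second part.} By \eqref{eq:corner},
$\De V=\omega^2\rho_\eps\sum_{N-2<q\le N}\eps^qS_q(\cdot/\eps)$. The field $S_q$ is square
integrable on bounded sets and is $O(r^{q+1})$ at infinity. So, for these $q$,
\[
\eps^q\|S_q(\cdot/\eps)\|_{L^2(\Omega_\eps\cap\{r<2\eta\})}
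=\eps^{q+1}\|S_q\|_{L^2(\Omega_1\cap\{r<2/\eta\})}
\lesssim\eps^{q+1}\eta^{-q-2}=\eta^q\le\eta^{N-2}.
\]

\emph{Third part.} The gradient of $\chi$ is supported in $\{\eta\le r\le2\eta\}$, is
$O(1/\eta)$, and is directed along $\partial_r$. By Lemma~\ref{lem:overlap},
$(V-U)\nabla\chi$ and $\nabla\chi\cdot\nabla(V-U)$ are $\lesssim\eta^{N-2}$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the functions $u_{p,\ell}$ of Theorem~\ref{thm:recursion}, and $N=2P+6$. For small
$\eps$ we have $u_{\eps,N}=U$ on $\Omega\setminus B(0,\delta)$. By Theorem~\ref{thm:global},
$u_\eps-U=o(\eps^P)$ in $H^1(\Omega\setminus B(0,\delta))$. The finitely many summands
$\eps^p\ln^\ell\!\eps\;u_{p,\ell}$ of $U$ with $P<p\le N$ are also $o(\eps^P)$ in this space.
\end{proof}

\appendix
\section{Appendix: proof of Proposition~\ref{prop:expansion}}\label{app}

\begin{lemma}\label{lem:remainder}
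Let $\alpha\in\R$ and $\beta\in\R\setminus\lambda\Z$. Let $w$ be a regular field near $a$
with $w=\Od(r^\alpha)$ and $Lw=\Od(r^\beta)$. Then $w$ is a finite linear combination of the
$\phi_d$ plus $\Od(r^\beta)$.
\end{lemma}

\begin{proof}
After multiplication by a cutoff in $r$, we may assume that $w$ is defined for all $r>0$ and
that both bounds hold on $(0,\infty)$. In the layer, two integrations in $\theta$ give
$w=\Od(r^\beta)$. We subtract the regular field equal to $w$ in the layer and to
$(1-\theta/\Theta)\,w(r,0)$ in the sector, which is $\Od(r^\beta)$. With $t=\ln r\in\R$, we
are left in the sector with
\[
(\partial_t^2+\partial_\theta^2)w=g=\Od(e^{\beta t}),\qquad
w|_{\theta=0}=w|_{\theta=\Theta}=0,\qquad |w|\le C(e^{\alpha t}+e^{\beta t}).
\]
For $d\in\lambda\N^*$, let $w_d(t)$ and $g_d(t)$ be the Fourier coefficients of $w$ and $g$ on
$\sin(d\theta)$. Then $w_d''-d^2w_d=g_d$, and $|\partial_t^jg_d|\le C_je^{\beta t}$ with $C_j$
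independent of $d$. For real $c\ne\beta$, set
\[
I_ch(t)=\int_{-\infty}^te^{c(t-s)}h(s)\,\mathrm ds\quad\text{if }c<\beta,\qquad
I_ch(t)=-\int_t^{\infty}e^{c(t-s)}h(s)\,\mathrm ds\quad\text{if }c>\beta .
\]
This convolution is a right inverse of $\partial_t-c$, and $|h|\le e^{\beta t}$ implies
$|I_ch|\le e^{\beta t}/|\beta-c|$. So $v_d=I_dI_{-d}\,g_d$ solves the same equation as $w_d$,
and
\[
|\partial_t^jv_d|\le\frac{C_j\,e^{\beta t}}{|d^2-\beta^2|}.
\]
The difference $w_d-v_d$ is a combination of $e^{dt}$ and $e^{-dt}$, and it is
$O(e^{\alpha t}+e^{\beta t})$ on the whole line. It therefore vanishes when
$d>\max(|\alpha|,|\beta|)$. Subtracting from $w$ a finite combination of the $\phi_d$ and
$\phi_{-d}$, we obtain a function $v$ whose Fourier coefficients are the $v_d$. Since
$\sum_d|d^2-\beta^2|^{-1}<\infty$, we have $\partial_t^jv=O(e^{\beta t})$ for all $j$. The
equation $\partial_\theta^2v=g-\partial_t^2v$ then bounds the $\theta$-derivatives.
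\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Say that a regular field or a source is \emph{expanded to order} $\beta$ if it is a finite sum
of terms of the same kind plus $\Od(r^\beta)$. By hypothesis, $w$ is expanded to any order
$\beta$ with $\pm\beta<0$. We start from such a $\beta$ outside the countable set
$\Z+\lambda\Z$. It suffices to show that one can always pass from $\beta$ to $\beta\pm1$.

If $w$ is expanded to order $\beta$, then $Lw=M_aw-(M_a-L)w$ is expanded to order
$\beta\pm1$. By Lemma~\ref{lem:terms}, there is a finite sum of terms $w'$ such that
$L(w-w')=\Od(r^{\beta\pm1})$. Moreover $w-w'=\Od(r^\alpha)$ for some $\alpha$. By
Lemma~\ref{lem:remainder} applied to $w-w'$, the field $w$ is expanded to order $\beta\pm1$.
\end{proof}

\end{document}
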